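\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:}}{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The factorial functions of Eulerian triangular posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all factorial functions of Eulerian triangular posets of rank at least $9$ in which no interval is a digon. Apart from the total number of maximal chains, they are those of the simplex, the cube, the cross-polytope and an odd-dimensional cubical torus. We find the exact range of this last number in each case, and show that the bound $9$ is best possible. Consequently, an infinite Eulerian triangular poset without digons has the factorial function of the infinite Boolean algebra or of the infinite cubical poset. The cubical case of odd rank, left open in the classification of finite Eulerian Sheffer posets, is governed by the lengths of divisible binary codes.

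When digons are allowed, we prove that the classification problem is equivalent to the one for arbitrary triangular posets, and that it contains the existence problem for finite projective planes.
\end{abstract}

\section{Introduction}

Triangular posets go back to the work of Doubilet, Rota and Stanley~\cite{DRS} on generating functions. In such a poset the number $B(k,l)$ of maximal chains in an interval depends only on the ranks $k$ and $l$ of its endpoints. The poset is {\em binomial} if $B(k,l)$ depends only on $l-k$, and {\em Sheffer} if this holds for $k\geq 1$. In the latter case one writes $B(l-k)$ for these values and $D(l)$ for $B(0,l)$.

A graded poset is {\em Eulerian} if each interval with more than one element has equally many elements of even and of odd rank. The face lattice of a regular polytope is both Eulerian and triangular, and one would like to know how far other such posets can depart from these examples.

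Ehrenborg and Readdy~\cite{ER} classified the factorial functions of Eulerian binomial and Sheffer posets that contain an infinite chain. They asked for a classification of the finite ones, and whether the factorial functions of Eulerian triangular posets can be classified. Bidkhori~\cite{Bidkhori} settled the finite binomial case. She also treated finite Sheffer posets, leaving two cases open: odd rank with $B(3)=6$ and $D(3)=8$, and rank $5$ with $B(3)=6$ and $D(3)=10$. Among triangular posets she classified those whose intervals of rank $3$ are all Boolean. We know of no further progress on these questions.

The answer to the question about triangular posets depends on whether some interval is a {\em digon}, that is, the face poset of a $2$-gon. Theorem~\ref{main} lists the factorial functions of all digon-free Eulerian triangular posets of rank at least $9$. Example~\ref{rank8} shows that the list is incomplete in rank $8$. In the infinite case only the Boolean and the cubical factorial functions survive; see Corollary~\ref{infinite}. Thus for digon-free posets, and in particular for lattices, the Sheffer property assumed in~\cite{ER} is a consequence of triangularity.

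Part of this classification is Theorem~\ref{cubical}, which settles the first of Bidkhori's open cases in every rank. Its proof uses the theorem of Kiermaier and Kurz~\cite{KK} on divisible codes. The rest of the argument extends the method of~\cite{ER}, in which the Euler--Poincar\'e relation in even rank is played against inequalities between numbers of coatoms. It is organized like Schl\"afli's enumeration of the regular polytopes~\cite{Coxeter}, although no symmetry or connectivity is available here.

Section~\ref{digons} concerns posets with digons. There we encode an arbitrary triangular factorial function as an Eulerian one, with digons as sparse as we please (Theorem~\ref{universal}). A classification without the digon-free hypothesis would therefore determine the orders of all finite projective planes (Corollary~\ref{planes}).

In the concluding remarks we reduce Bidkhori's second open case to $42$ values of one parameter. We do not decide these values, nor do we give the full digon-free list in ranks $5$ through $8$.

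\section{Eulerian triangular posets}

\begin{definition}
A finite graded poset with $\hz$, $\ho$ and rank function $\rho$ is {\em triangular} if the number of maximal chains in an interval $[x,y]$ depends only on $k=\rho(x)$ and $l=\rho(y)$. We call $[x,y]$ a {\em $(k,l)$-interval}, denote this number by $B(k,l)$, and call $B$ the {\em factorial function}. An {\em infinite triangular poset} is a locally finite poset with $\hz$ and an infinite chain, whose intervals are graded and satisfy the same condition.
\end{definition}

The number of elements of rank $j$ in a $(k,l)$-interval is
\begin{equation}
\frac{B(k,l)}{B(k,j)\,B(j,l)}. \label{count}
\end{equation}
Hence the factorial function decides whether the poset is Eulerian. In an Eulerian poset $B(k,k+2)=2$, so an $(i-1,i+2)$-interval has $p_i=B(i-1,i+2)/2\geq 2$ atoms and as many coatoms. It is a digon exactly when $p_i=2$.

\begin{definition}
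The {\em type} of an Eulerian triangular poset of rank $n$ is the word $p_1p_2\cdots p_{n-2}$. A finite or infinite Eulerian triangular poset is {\em digon-free} if $p_i\geq 3$ for all $i$.
\end{definition}

A $(k,l)$-interval has type $p_{k+1}\cdots p_{l-2}$, and dualizing reverses the type. The Boolean algebra $B_n$ has type $3\cdots3$. The cubical lattice has type $43\cdots3$, with $B(0,l)=2^{l-1}(l-1)!$ for $l\geq1$ and $B(k,l)=(l-k)!$ for $k\geq 1$.

The {\em sum} of graded posets of equal rank is obtained from their disjoint union by identifying the minimal elements and identifying the maximal elements. Note that an interval with $p_i=4$ may be a sum of two digons. Such intervals are allowed in a digon-free poset.

We use three known results.

\begin{lemma}\label{known}
Let $P$ be a finite graded poset.
\begin{itemize}
\item[(a)] If each interval of positive even rank has equally many elements of even and of odd rank, then $P$ is Eulerian.
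\item[(b)] If each interval of rank $k$ has $k!$ maximal chains, for all $k$, then $P$ is a Boolean algebra.
\item[(c)] If $P$ has rank $n\geq4$ and all its proper intervals are Boolean, then $P$ is a sum of copies of $B_n$.
\end{itemize}
\end{lemma}

Parts (a) and (b) are Propositions 2.7 and 2.15 of~\cite{ER}. A criterion of Stanley~\cite[Lemma 8]{Grabiner} says that a graded poset of rank at least $3$ is Boolean if its intervals of rank $3$ are Boolean and its open intervals of rank at least $4$ are connected. Applying it to each component of $P-\{\hz,\ho\}$ gives (c).

\begin{example}\label{quotient}
{\rm
Let $\Delta$ be the poset of nonempty cells of a polytopal complex. Let $G$ be a group of automorphisms such that no cell contains both a vertex $v$ and its image $gv$, for $g\neq1$. Then $F\leq H$ and $gF\leq H$ together force $g=1$. Order the orbits by comparing representatives. If $F_1$ and $F_2$ have a common upper bound or a common lower bound, then $gF_1\leq F_2$ forces $g=1$. Hence the quotient map is an isomorphism on every principal ideal and every principal filter. After adjoining $\hz$ and $\ho$, the posets $\Delta$ and $\Delta/G$ have the same proper intervals.
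}
\end{example}

\begin{example}\label{torus}
{\rm
Let $d\geq3$ be odd and $N\geq 2^d$. Let $\Delta$ be the tiling of $\mathbb R^d$ by unit cubes, and let $G$ consist of the translations by those $x\in\mathbb Z^d$ with
$$x_1+2x_2+\cdots+2^{d-1}x_d\equiv0 \pmod N.$$
No nonzero vector in $\{-1,0,1\}^d$ satisfies this congruence, so Example~\ref{quotient} applies. The resulting {\em cubical torus} is a triangular poset of rank $d+2$ and type $43\cdots34$ with $N$ atoms. It is Eulerian by Lemma~\ref{known}(a).
}
\end{example}

For a positive integer $d$, let $S_d$ be the set of all nonempty sums, with repetition allowed, of the numbers
$$2d-\frac{d}{2^i},\qquad\mbox{where $i\geq0$ and $2^i$ divides $d$.}$$
Its least element is $d$. For instance, $S_4=\{4,6,7,8,10,11,12,\ldots\}$, the set $S_6$ is generated by $6$ and $9$, and $S_8$ is generated by $8$, $12$, $14$ and $15$.

\begin{theorem}\label{main}
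Let $n\geq9$. The factorial functions of digon-free Eulerian triangular posets of rank $n$ are exactly the following.
\begin{itemize}
\item[(i)] $B(k,l)=(l-k)!$ for $(k,l)\neq(0,n)$, and $B(0,n)=\alpha\cdot n!$. Here $\alpha=1$ if $n$ is even, and $\alpha$ is any positive integer if $n$ is odd.

\item[(ii)] $B(k,l)=(l-k)!$ for $k\geq1$, $B(0,l)=2^{l-1}(l-1)!$ for $1\leq l<n$, and $B(0,n)=2^{n-2}(n-2)!\cdot V$. Here $V=2n-2$ if $n$ is even, and $V$ is any element of $S_{n-1}$ if $n$ is odd.

\item[(iii)] The functions $(k,l)\mapsto B(n-l,n-k)$, with $B$ as in (ii).

\item[(iv)] For odd $n$ only: $B(k,l)=(l-k)!$ for $1\leq k\leq l<n$, $B(0,l)=B(n-l,n)=2^{l-1}(l-1)!$ for $1\leq l<n$, and $B(0,n)=2^{n-2}(n-2)!\cdot N$. Here $N$ is any integer with $N\geq2^{n-2}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{infinite}
An infinite digon-free Eulerian triangular poset is a Sheffer poset with $B(n)=n!$, and either $D(n)=n!$ or $D(n)=2^{n-1}(n-1)!$. In particular, this holds for every infinite Eulerian triangular lattice.
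\end{corollary}

Both results are proved in Section~\ref{types}. In the lattice case it then follows from~\cite[Theorem 4.7]{ER} that the poset is an infinite Boolean algebra or an infinite cubical lattice. The next example shows that Theorem~\ref{main} fails for $n=8$.

\begin{example}\label{rank8}
{\rm
We use an operation of Billera and Hetyei~\cite{BilleraHetyei}; see also~\cite{BayerHetyei}. For an interval $I$ of ranks, $D_I^m$ replaces the subposet of elements with rank in $I$ by $m$ disjoint copies, each related to the other elements as before. It multiplies $B(k,l)$ by $m$ when $k<\min I$ and $\max I<l$, and leaves the other values unchanged.

Place the proper part of $B_6$ entirely above the proper part of $B_3$, and adjoin $\hz$ and $\ho$. Apply $D_I^2$ for $I=[1,3]$, $[2,3]$, $[2,4]$, $[2,5]$, $[2,6]$, and apply $D^3_{[1,4]}$. The result is triangular of rank $8$, with $B(k,l)=(l-k)!$ for $k\geq2$ and
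$$\begin{array}{c|ccccccc}
l&2&3&4&5&6&7&8\\\hline
B(0,l)&2&6&48&864&6912&69120&414720\\
B(1,l)&1&2&8&48&384&3840&23040
\end{array}$$
The $(1,7)$-intervals have the cubical factorial function. By~(\ref{count}), the proper parts of the lower intervals of ranks $4$, $6$ and $8$ have rank sizes
$$(6,12,8),\qquad(18,144,192,72,8),\qquad(18,288,576,360,80,30,6).$$
Each has alternating sum $2$, so the poset is Eulerian by Lemma~\ref{known}(a). Its type is $343333$.
}
\end{example}

We now fix notation for Sections~\ref{three} and~\ref{types}. For an Eulerian triangular poset of even rank $n\geq4$, set
$$X=B(0,n-1),\quad Y=B(1,n),\quad Z=B(0,n),\quad c=\sum_{j=2}^{n-2}\frac{(-1)^j}{B(0,j)\,B(j,n)}.$$
By~(\ref{count}), the Euler--Poincar\'e relation reads
\begin{equation}
\frac2Z=\frac1X+\frac1Y-c. \label{euler}
\end{equation}

\begin{fact}\label{fact}
{\rm
\begin{itemize}
\item[(a)] For $k\leq k'<l$, a $(k,l)$-interval has at least as many coatoms as a $(k',l)$-interval, since it contains one with the same top element. The dual statement holds for atoms. In particular, in any rank $n\geq2$,
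$$B(0,n)\geq B(0,n-1)\,B(1,n)/B(1,n-1).$$
\item[(b)] A digon-free poset of even rank $n\geq4$ has at least three coatoms by (a), so $Z\geq3X$. Hence~(\ref{euler}) gives
$$\frac1Y<c<\frac1X+\frac1Y.$$
\end{itemize}
}
\end{fact}

For $n=4$ and type $pq$, equation~(\ref{euler}) gives $Z=g(p,q)$, where
\begin{equation}
\frac1{g(p,q)}=\frac14\left(\frac1p+\frac1q-\frac12\right)>0. \label{rank4}
\end{equation}
Thus in the digon-free case every letter of the type is $3$, $4$ or $5$, and of two adjacent letters at least one is $3$. We have $g(3,3)=24$, $g(3,4)=48$ and $g(3,5)=120$.

\section{Eulerian triangular posets of types $3\cdots3$, $43\cdots3$ and $43\cdots34$}
\label{three}

The first result is due to Bidkhori~\cite{Bidkhori}. We include a short proof.

\begin{proposition}\label{boolean}
An Eulerian triangular poset of rank $n\geq3$ and type $3\cdots3$ is a sum of $\alpha$ copies of $B_n$, with $\alpha=1$ when $n$ is even.
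\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=3$ being Lemma~\ref{known}(b). For odd $n\geq5$ all proper intervals are Boolean, and Lemma~\ref{known}(c) applies. For even $n$ we have $X=\beta(n-1)!$ and $Y=\gamma(n-1)!$ with positive integers $\beta,\gamma$, and $c=(2n-2)/n!$. Fact~\ref{fact}(b) gives $1/\beta+1/\gamma>2-2/n\geq3/2$. Hence $\beta=\gamma=1$, then $Z=n!$, and the poset is Boolean.
\end{proof}

A {\em simplicial poset of rank $d$} is a finite poset with $\hz$ in which every interval $[\hz,x]$ is Boolean and every maximal element has rank $d$. Its elements of ranks $1$, $2$ and $d$ are called {\em vertices}, {\em edges} and {\em facets}. Different elements may have the same set of vertices.

\begin{fact}\label{split}
{\rm
In a simplicial poset, a facet above all the vertices of a set $T$ lies above exactly one element with vertex set $T$. In particular, if each edge lies below $\lambda$ facets and each vertex lies below fewer than $2\lambda$ facets, then no two edges have the same vertices.
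}
\end{fact}

We need the binary case of~\cite[Theorem 1]{KK}.

\begin{theorem}[Kiermaier and Kurz]\label{codes}
Suppose a binary linear code of length $N$ has no identically zero coordinate and all its weights are divisible by $2^r$. Then
$$N=\sum_{i=0}^ra_i\,(2^{r+1}-2^i),$$
where $a_0,\ldots,a_{r-1}\in\{0,1\}$ and $a_r$ is a nonnegative integer.
\end{theorem}

\begin{proposition}\label{semigroup}
Let $d\geq2$. The following are equivalent.
\begin{itemize}
\item[(i)] There is a simplicial poset of rank $d$ with $V$ vertices in which every element of rank $j\geq1$ lies below exactly $2^{d-j}$ facets.
\item[(ii)] $V\in S_d$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (i). The poset has $N=2^{d-1}V/d$ facets. For a vertex $v$, let $\chi_v\in\mathbb F_2^N$ be the indicator vector of the facets above $v$. For a set $T$ of vertices, let $\lambda(T)$ count the facets above all of $T$. By Fact~\ref{split}, $\lambda(T)$ is a multiple of $2^{d-|T|}$ when $1\leq|T|\leq d$, and it is zero when $|T|>d$.

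Since $\sum_{j\geq1}\binom mj(-2)^{j-1}$ is $1$ for odd $m$ and $0$ for even $m$, the weight of $\sum_{v\in U}\chi_v$ equals
$$\sum_{\emptyset\neq T\subseteq U}(-2)^{|T|-1}\lambda(T).$$
Every term is divisible by $2^{d-1}$. Hence Theorem~\ref{codes} applies, with $r=d-1$, to the code spanned by the $\chi_v$.

Let $2^e$ be the largest power of $2$ dividing $d$. Then $2^{d-1-e}$ divides $N$. If the least index $i$ with $a_i\neq0$ satisfies $i<d-1$, then $2^i$ is the largest power of $2$ dividing $N$. Therefore $a_i=0$ for $i<d-1-e$. Multiplying the expansion of $N$ by $d/2^{d-1}$ gives
$$V=\sum_{i=d-1-e}^{d-1}a_i\left(2d-\frac d{2^{d-1-i}}\right)\in S_d.$$

For the converse, property (i) is preserved by taking disjoint unions and identifying the minimal elements. So we may assume $V=2d-d/2^i$, where $2^i$ divides $d$. Let $\Omega$ consist of $d/2^i$ distinguishable copies of each nonzero vector of $\mathbb F_2^{i+1}$, so that $|\Omega|=V$. For each nonzero linear functional $f$, the set $\Omega_f=\{v\in\Omega:f(v)=1\}$ has $d$ elements and spans $\mathbb F_2^{i+1}$. For $T\subseteq\Omega$ put $\nu(T)=|T|-\dim\langle T\rangle$. This function is weakly increasing under inclusion, and $\nu(\Omega_f)=d-i-1$.

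Consider all pairs $(T,w)$, where $T$ is a subset of some $\Omega_f$ and $w$ is a binary word of length $\nu(T)$. Declare $(T,w)\leq(T',w')$ if $T\subseteq T'$ and $w$ is a prefix of $w'$. Each subset of $T'$ occurs exactly once below $(T',w')$, so this is a simplicial poset of rank $d$. Singletons have $\nu=0$, so it has $V$ vertices. A nonempty $T$ that lies in some $\Omega_f$ lies in exactly $2^{i+1-\dim\langle T\rangle}$ of them. Hence the number of facets above $(T,w)$ is
$$2^{i+1-\dim\langle T\rangle}\cdot2^{d-i-1-\nu(T)}=2^{d-|T|}.$$
This proves (i).
\end{proof}

In the next theorem the case of even rank is Bidkhori's~\cite{Bidkhori}, and the case of odd rank is the first of her two open cases.

\begin{theorem}\label{cubical}
For every $n\geq4$, the factorial functions of Eulerian triangular posets of rank $n$ and type $43\cdots3$ are exactly those described in Theorem~\ref{main}(ii). In particular, for odd $n\geq5$ there is an Eulerian Sheffer poset of rank $n$ with $B(3)=6$, $D(3)=8$ and $V$ coatoms if and only if $V\in S_{n-1}$.
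\end{theorem}

\begin{proof}
We use induction on $n$. The case $n=4$ is equation~(\ref{rank4}). Let $d\geq4$ be even.

Suppose $n=d+1$. By induction and Proposition~\ref{boolean}, all values except $B(0,n)$ are as claimed, and the $(1,n)$-intervals are Boolean. The dual of $P-\{\hz\}$ is thus a simplicial poset of rank $d$. Its elements of rank $j\geq1$ lie below $B(0,n-j)/B(1,n-j)=2^{d-j}$ facets. By Proposition~\ref{semigroup}, the number $V$ of coatoms of $P$ belongs to $S_d$.

Conversely, take a poset as in Proposition~\ref{semigroup}(i), adjoin a maximal element and dualize. An element of rank $j\geq1$ of the simplicial poset gives a lower interval with $2^{d-j}(d-j)!$ maximal chains. So we obtain a triangular poset with the stated factorial function. Its proper intervals have Boolean or cubical factorial functions and its rank is odd, so it is Eulerian.

Now suppose $n=d+2$. We have $X=2^{d-1}(d-1)!\,V$ with $V\in S_d$, and $Y=\alpha(d+1)!$ with $\alpha$ a positive integer. The number $c$ is the same as for the cubical lattice of rank $n$, so by~(\ref{euler})
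$$c=\frac{1+d/2^d}{(d+1)!}.$$
If $\alpha\geq2$, then $V\geq d$ gives
$$(d+1)!\left(\frac1X+\frac1Y\right)\leq\frac{2d+2}{2^d}+\frac12<1+\frac d{2^d},$$
contrary to Fact~\ref{fact}(b). Hence $\alpha=1$. With $b=Z/X$ the number of coatoms, equation~(\ref{euler}) becomes
\begin{equation}
b\cdot(2d+2-V)=4d+4. \label{bV}
\end{equation}
Thus $V\leq2d+1$. The generators of $S_d$ are less than $2d$, and a sum of two or more of them is either $2d$ or at least $5d/2$. So $V\neq2d+1$.

Suppose $V<2d$. The dual of $P-\{\hz\}$ is a simplicial poset with $b$ vertices. Each vertex lies below $V$ edges and below $2^{d-1}V/d<2^d$ facets, while each edge lies below $2^{d-1}$ facets. By Fact~\ref{split}, $b\geq V+1$. The numbers $V+1$ and $2d+2-V$ are at least $3$ and have sum $2d+3$. Their product is therefore at least $6d>4d+4$, contradicting~(\ref{bV}).

Hence $V=2d$ and $b=2d+2$. This is the factorial function of the cubical lattice.
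\end{proof}

\begin{proposition}\label{notorus}
No Eulerian triangular poset of even rank $n\geq8$ has type $43\cdots34$.
\end{proposition}

\begin{proof}
Put $d=n-2$ and $\kappa=2^{d-1}(d-1)!$. By Theorem~\ref{cubical} and its dual, $X=\kappa V$ and $Y=\kappa W$ with $V,W\in S_d$. Moreover $B(1,n-1)=d!$ and
$$c=\sum_{j=1}^{d-1}\frac{(-1)^{j+1}}{2^jj!\cdot2^{d-j}(d-j)!}=\frac{1}{\kappa d}.$$
Equation~(\ref{euler}) gives $Z=2\kappa dVW/\delta$, where $\delta=d^2-(V-d)(W-d)$. Fact~\ref{fact}(a) says that $Z\geq XY/d!$, so
$$1\leq\delta\leq d^2/2^{d-2}.$$
This is impossible for $d\geq10$. For $d=6$ we get $\delta\leq2$, whereas $3$ divides $V$ and $W$, and hence $\delta$. For $d=8$ we get $(V-8)(W-8)=63$. Then $\{V,W\}$ is $\{9,71\}$, $\{11,29\}$ or $\{15,17\}$, but none of $9$, $11$, $17$ lies in $S_8$.
\end{proof}

\section{Eulerian triangular posets without digons}
\label{types}

It remains to show that only the types of Section~\ref{three} and their reversals occur in rank at least $9$. All posets in this section are digon-free, Eulerian and triangular.

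\begin{lemma}\label{six}
Up to reversal, a poset of rank $6$ has one of the types $3333$, $4333$, $3433$, $4334$ and $4335$.
\end{lemma}

\begin{proof}
For type $pqrs$, equation~(\ref{rank4}) gives
\begin{equation}
c=\frac18\left(\frac1p+\frac1q+\frac1r+\frac1s-1\right)-\frac1{4ps}. \label{c6}
\end{equation}
Up to reversal, (\ref{rank4}) permits seven words besides the five in the statement:
$$\begin{array}{c|ccccccc}
\mbox{type}&3533&4343&4353&5343&5353&5335&5333\\\hline
c&-1/360&0&-1/160&-1/480&-1/120&-1/600&1/120
\end{array}$$
Fact~\ref{fact}(b) excludes the first six. For type $5333$, the number $Y$ is a multiple of $120$ by Proposition~\ref{boolean}, and $1/Y<c$ forces $Y\geq240$. Fact~\ref{fact}(a) gives $X\geq120\cdot24/6=480$. Hence $1/X+1/Y<c$, a contradiction.
\end{proof}

Consider a poset of type $3433$ with $X=48V$ and $Y=48W$. Here $c=1/288$. By~(\ref{euler}) and Fact~\ref{fact}(b),
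\begin{equation}
Z=\frac{96}{\eps},\qquad\mbox{where }\ \eps=\frac1V+\frac1W-\frac16>0,\qquad\mbox{and }\ W>6. \label{eps}
\end{equation}
The dual statement holds for type $3343$.

\begin{proposition}\label{middle}
No poset of rank $8$ has a type of the form $33433y$.
\end{proposition}

\begin{proof}
Write $B(1,6)=48V$, $B(2,7)=48W$ and $B(0,5)=48W'$. By~(\ref{eps}) we have $B(1,7)=96/\eps$ and $B(0,6)=96/\eps'$, where $\eps,\eps'>0$ and $\eps-\eps'=1/W-1/W'$. With $g=g(3,y)$,
$$c=\frac1{2B(2,8)}-\frac1{6B(3,8)}+\frac1{24g}-\frac1{96yW'}+\frac{\eps'}{192}.$$
A $(2,8)$-interval has type $433y$, for which the right-hand side of~(\ref{c6}) equals $1/(4g)$. Its Euler--Poincar\'e relation is therefore
$$\frac1{B(3,8)}=\frac2{B(2,8)}-\frac1{48W}+\frac1{4g}.$$
Substituting this and using $y\geq3$, we obtain
$$c=\frac1{6B(2,8)}+\frac1{288W}-\frac1{96yW'}+\frac{\eps'}{192}
>\frac{\eps-\eps'}{288}+\frac{\eps'}{192}=\frac{\eps'}{576}+\frac{\eps}{288}.$$
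On the other hand, a $(2,7)$-interval has $W>6$ coatoms. So Fact~\ref{fact}(a) gives $X\geq6B(0,6)=576/\eps'$. Likewise $Y\geq3B(1,7)=288/\eps$. Thus $1/X+1/Y<c$, a contradiction.
\end{proof}

\begin{proposition}\label{second}
No poset has type $343334$. A poset of type $343333$ satisfies $B(1,8)<2^6\cdot6!=46080$.
\end{proposition}

\begin{proof}
In both cases the $(1,7)$-intervals have type $4333$. Hence $B(1,6)=384$ and $B(1,7)=3840$ by Theorem~\ref{cubical}. Write $B(0,5)=48V$. Then~(\ref{eps}) gives $B(0,6)=96/\eps$ with $1/V=\eps+1/24$.

The $(2,8)$-intervals have the Boolean or the dual cubical factorial function. For the types $343333$ and $343334$ we find, respectively,
\begin{align*}
c&=\frac1{2\cdot720}-\frac1{6\cdot120}+\frac1{48\cdot24}-\frac1{48V\cdot6}+\frac{\eps}{192}=\frac{\eps}{576}+\frac1{34560},\\
c&=\frac1{2\cdot3840}-\frac1{6\cdot384}+\frac1{48\cdot48}-\frac1{48V\cdot8}+\frac{\eps}{192}=\frac{\eps}{384}+\frac1{46080}.
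\end{align*}
A $(1,7)$-interval has $10$ coatoms, so $X\geq10B(0,6)=960/\eps$. In both cases $1/Y>c-1/X>1/46080$, that is, $B(1,8)<46080$.

For type $343334$, however, Fact~\ref{fact}(a) gives
$$B(1,8)\geq\frac{B(1,7)\,B(2,8)}{B(2,7)}=\frac{3840^2}{120}=122880,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let the type be $p_1\cdots p_L$, where $L=n-2\geq7$. Lemma~\ref{six} applies to any four consecutive letters.

Suppose $p_i\neq3$ for some $i$ with $3\leq i\leq L-2$. The lemma forces $p_{i-2}\cdots p_{i+2}=33433$. This word is adjacent to a further letter, which contradicts Proposition~\ref{middle} or its dual. Hence $p_3=\cdots=p_{L-2}=3$.

Suppose $p_2\neq3$. Then $p_1\cdots p_5=34333$, and the lemma gives $p_6\in\{3,4\}$. By Proposition~\ref{second}, $p_6=3$ and $B(1,8)<2^6\cdot6!$. The $(1,9)$-intervals now have type $433333$ or $433334$. The second is excluded by Proposition~\ref{notorus}. The first gives $B(1,8)=2^6\cdot6!$ by Theorem~\ref{cubical}, again a contradiction. So $p_2=3$, and dually $p_{L-1}=3$. By the lemma, $p_1,p_L\in\{3,4\}$.

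Type $3\cdots3$ gives case (i) by Proposition~\ref{boolean}, and sums of copies of $B_n$ realize all the listed values. Type $43\cdots3$ and its reversal give cases (ii) and (iii) by Theorem~\ref{cubical}.

For type $43\cdots34$, Proposition~\ref{notorus} shows that $n$ is odd. Theorem~\ref{cubical} and its dual, applied in the even rank $n-1$, determine all values except $B(0,n)$. The number $N$ of atoms is at least the number $2^{n-2}$ of atoms in a $(0,n-1)$-interval. Every such $N$ occurs by Example~\ref{torus}. This is case (iv).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{infinite}]
Apply Theorem~\ref{main} to lower intervals of arbitrarily large rank. It gives $p_1\in\{3,4\}$ and $p_i=3$ for all $i\geq2$. Cases (i) and (ii) in even rank then determine the factorial function. A digon is not a lattice, so every lattice is digon-free.
\end{proof}

\section{Eulerian triangular posets with digons}
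\label{digons}

Bayer and Hetyei~\cite{BayerHetyei} obtain Eulerian posets by doubling the elements of suitable non-Eulerian ones. The following substitution is in the same spirit, and it applies to every graded poset.

Fix an odd integer $m\geq5$. Let $R$ be a graded poset of rank $n\geq2$, or an infinite triangular poset, in which case we put $n=\infty$. Form $R^{[m]}$ by replacing each element $x\neq\hz,\ho$ with a copy of the proper part of $B_m$. The new elements are the pairs $(x,A)$ with $\emptyset\neq A\subsetneq\{1,\ldots,m\}$. We set $(x,A)\leq(y,A')$ if $x<y$, or if $x=y$ and $A\subseteq A'$.

For $1\leq a\leq m-1$ write $\langle i,a\rangle=(m-1)(i-1)+a$. Then $(x,A)$ has rank $\langle\rho(x),|A|\rangle$. The element $\hz$ has rank $\langle0,m-1\rangle$, and $\ho$ has rank $\langle n,1\rangle$. Given a function $B(i,j)$ on $0\leq i\leq j\leq n$ with $B(i,i)=B(i,i+1)=1$, define
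\begin{equation}
B^{[m]}(\langle i,a\rangle,\langle j,b\rangle)=
\begin{cases}
(b-a)!&\mbox{if }i=j,\\
(m-a)!\cdot(m!)^{j-i-1}\cdot b!\cdot B(i,j)&\mbox{if }i<j.
\end{cases}
\label{Bm}
\end{equation}
The corresponding type has $p_k=2$ when $m-1$ divides $k$, and $p_k=3$ otherwise.

\begin{theorem}\label{universal}
Let $2\leq n\leq\infty$. The function $B$ is the factorial function of a triangular poset if and only if $B^{[m]}$ is the factorial function of an Eulerian triangular poset.
\end{theorem}

\begin{proof}
Let $R$ have factorial function $B$. Counting chains shows that $R^{[m]}$ has factorial function $B^{[m]}$. An interval within one copy of the proper part of $B_m$ is Boolean. Consider any other nontrivial interval. The rank of $(x,A)$ has the parity of $|A|$, and $m$ is odd. So in the alternating sum over the interval, the lowest copy contributes $1$, the highest contributes $-1$, and each copy in between contributes $0$. This remains true when an endpoint is $\hz$ or $\ho$. Hence $R^{[m]}$ is Eulerian.

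Conversely, let $P$ have factorial function $B^{[m]}$, and first assume $n<\infty$. Let the {\em layer} $L_i$ consist of the elements whose rank has the form $\langle i,a\rangle$. Take $z$ of rank $\langle i,b\rangle$ and $u<z$ in an earlier layer. By~(\ref{count}) and~(\ref{Bm}), the interval $[u,z]$ has $\binom ba$ elements of rank $\langle i,a\rangle$. The same count holds for $[\hz,z]$. So $u$ lies below every element of $L_i$ that lies below $z$.

It follows that $u$ lies below all or none of the elements of each connected component of $L_i$. The dual statement is proved in the same way, by comparing with $\ho$. Thus the components of the layers form a poset $R$, in which $K<K'$ means that all of $K$ lies below all of $K'$. Every saturated chain of $P$ meets all the layers between its ends, so $R$ is graded of rank $n$.

Let $K$ be a component of $L_i$, where $0<i<n$, and adjoin a minimal and a maximal element to it. We obtain a graded poset of rank $m$. Each of its proper intervals is isomorphic to an interval of $P$ lying between the ranks $\langle i-1,m-1\rangle$ and $\langle i,m-1\rangle$, or between $\langle i,1\rangle$ and $\langle i+1,1\rangle$. These are Boolean by~(\ref{Bm}) and Lemma~\ref{known}(b). Since $K$ is connected, Lemma~\ref{known}(c) shows that it is the proper part of $B_m$. Hence $P\cong R^{[m]}$, and counting chains shows that $R$ is triangular with factorial function $B$.

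If $n=\infty$, apply this argument to lower intervals of $P$. Every finite truncation of $B$ is then realized, and by only finitely many posets up to isomorphism. By K\"onig's lemma there is an infinite sequence of realizations, each a lower interval of the next. Their union realizes $B$.
\end{proof}

The next result shows that the problem for arbitrary triangular posets is hard. Stanley and Zanello~\cite{SZ} found a comparable link between projective planes and the classification of differential posets.

\begin{proposition}\label{design}
Let $q\geq3$ and $k=q^2$. Put $\lambda_0=q^2+q+1$, $\lambda_1=q^2$, $\lambda_2=q^2-q$, and $\lambda_i=1$ for $3\leq i\leq k$. There is a triangular poset of rank $k+1$ with
$$B(i,j)=(j-i)!\quad\mbox{and}\quad B(i,k+1)=\lambda_i\cdot(k-i)!\qquad\mbox{for }0\leq i\leq j\leq k$$
if and only if there is a projective plane of order $q$.
\end{proposition}

\begin{proof}
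By Lemma~\ref{known}(b), removing $\ho$ identifies such posets with the simplicial posets of rank $k$ in which each element of rank $i$ lies below $\lambda_i$ facets.

Given a plane, take all sets of at most two points, and all pairs $(T,\ell)$ where $\ell$ is a line and $T$ is a set of at least three points off $\ell$. Order them by inclusion of point sets, with pairs comparable only if they have the same line. For $i\leq2$ there are $\lambda_i$ lines missing $i$ given points. So this is a simplicial poset of the required kind.

Conversely, such a simplicial poset has $v=q^2+q+1$ facets, $vk/\lambda_1=v$ vertices and $v\binom k2/\lambda_2=\binom v2$ edges. Since $\lambda_1<2\lambda_2$, Fact~\ref{split} shows that each pair of vertices carries exactly one edge, and so lies in exactly $\lambda_2$ facets. The complements of the vertex sets of the facets are $v$ sets of size $q+1$. Each pair of vertices lies in $v-2\lambda_1+\lambda_2=1$ of them. They are the lines of a projective plane of order $q$.
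\end{proof}

\begin{corollary}\label{planes}
For every $q\geq3$ there is an explicit function that is the factorial function of a finite Eulerian triangular poset if and only if a projective plane of order $q$ exists. The same holds for infinite Eulerian triangular posets.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{universal} to the function $B$ of Proposition~\ref{design}. For the infinite case, first extend $B$ to all ranks by $B(\min(i,k+1),\min(j,k+1))$. A realization of $B$ gives a realization of this extension by attaching an infinite chain above $\ho$. The reverse implication follows by passing to a lower interval.
\end{proof}

\section{Concluding remarks}

Bidkhori's second open case concerns Eulerian Sheffer posets of rank $5$ and type $533$, the type of the $120$-cell. By~(\ref{rank4}) the only undetermined value is $D(5)=120V$, where $V$ is the number of coatoms.

\begin{proposition}
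An Eulerian Sheffer poset of rank $5$ with $B(3)=6$ and $D(3)=10$ has at least $5$ coatoms. Every positive integer $5a+24b$ with integers $a,b\geq0$ occurs as the number of coatoms. In particular, every $V\geq92$ occurs.
\end{proposition}

\begin{proof}
The dual of $P-\{\hz\}$ is a simplicial poset of rank $4$ with $V\geq4$ vertices. Each edge lies below five facets and each triangle lies below two. If $V=4$, fix an edge $e$ and a vertex $v$ not in it. Each facet above $e$ lies above exactly one triangle containing $e$ and $v$. So the number of facets above $e$ is even, a contradiction.

The vertices of the $600$-cell may be taken to be the $120$ unit quaternions of the binary icosahedral group. Two of them, $v$ and $gv$, are adjacent exactly when $g$ has real part $\cos(\pi/5)$, and such a $g$ has order $10$. The group has subgroups of orders $24$ and $5$, and these contain no element of order $10$. Let them act by left multiplication and apply Example~\ref{quotient}. After dualizing we obtain Sheffer posets with $V=5$ and $V=24$. They are Eulerian by Lemma~\ref{known}(a), as are their sums.
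\end{proof}

This leaves $42$ values of $V$ between $6$ and $91$ undecided. It would be interesting to settle them, and to complete the list of digon-free factorial functions in ranks $5$ through $8$. Example~\ref{rank8} shows that such a list must include types that belong to no regular polytope.

Theorem~\ref{main} determines the factorial function but not the poset. Already in the cubical case, Ehrenborg and Readdy~\cite{ER} give many non-isomorphic posets with the same factorial function.

\end{document}
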